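\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xspace}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Cech}{\v{C}ech\xspace}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\Approx}{\mathcal{A}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\conv}{\mathrm{conv}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\core}{\mathrm{core}}
\newcommand{\ent}{\mathrm{ent}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{Approximate \v{C}ech Complexes\\ in Normed Spaces of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
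\maketitle

\begin{abstract}
The \v{C}ech filtration of $n$ points can have exponentially many topological features when the ambient dimension is unbounded. We ask in which normed spaces an error of $1+\eps$ in the scale removes this exponential growth, and we answer the question up to equivalence of norms.

If a Banach space has nontrivial Rademacher type, then under every equivalent norm the entire \v{C}ech filtration, in all homological degrees, has a $(1+\eps)$-approximation of size $n^{O(\log^3 n)}$. Otherwise there is an equivalent norm for which every approximation with a factor below $\sqrt2$ needs size $2^{n/3}$ in the worst case. The same condition decides whether all equivalent norms have dimension-free coresets for the radius of the minimum enclosing ball.

If, in addition to nontrivial type, the unit ball embeds uniformly into Hilbert space, we improve the size to $n^{O((\log\log n)^3)}$. This covers $L_p$ and the Schatten $p$-norms for $1<p<\infty$, and every norm equivalent to one of them. None of the bounds depends on the dimension or on the spread of the points.
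\end{abstract}

\section{Introduction}

\paragraph{Motivation}
The \Cech complex of a finite point set at scale $\alpha$ records which subsets fit into a ball of radius $\alpha$. Letting $\alpha$ grow gives a filtration, and its persistence diagram is a standard summary of the shape of the data. The full filtration of $n$ points has $2^n-1$ simplices, so one looks for a much smaller filtration with almost the same diagram.

Kerber and Sharathkumar~\cite{ks} constructed such an approximation of linear size in $\R^d$, with a constant that grows at least exponentially in $d$. For high dimensions they proposed to use \emph{radius-coresets}: every Euclidean point set has a subset of $O(1/\eps)$ points whose minimum enclosing ball has almost the same radius. Consequently, a skeleton of constant dimension determines the \Cech filtration up to a factor $1+\eps$.

This gives a short description of a complex, but the complex itself is still exponentially large. Nor does a short description force small homology. In the maximum norm, two points form an exact radius-coreset, and yet the \Cech filtration can have exponentially many long-lived features. It is therefore natural to ask which property of the ambient geometry makes dimension-free approximation possible, and what coresets have to do with it.

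\paragraph{Contribution}
Our first result is a dichotomy (Theorem~\ref{thm:main}). The dividing line is \emph{nontrivial type}, which means that the space does not contain arbitrarily large near-copies of $\ell_1$. Every uniformly convex space has this property. In a space of nontrivial type, the \Cech filtration of any $n$ points has a $(1+\eps)$-approximation of size $n^{O(\log^3n)}$, in all homological degrees at once. In any other space, some equivalent norm forces size $2^{n/3}$ for every approximation factor below $\sqrt2$. So, for the worst equivalent norm, there is no growth rate between quasi-polynomial and exponential. Moreover, a space has small approximations under all equivalent norms if and only if it has dimension-free radius-coresets under all equivalent norms. In this form, the link proposed in~\cite{ks} is an equivalence.

Our second result brings the size down to $n^{O((\log\log n)^3)}$ when the space has nontrivial type and its unit ball embeds uniformly into Hilbert space (Theorem~\ref{thm:near}). For example, it applies to $n$ matrices of arbitrary order under any Schatten $p$-norm with $1<p<\infty$. The embedding may distort distances badly and is only defined on a bounded set. We use it to halve the error of a continuous approximation, and we repeat this step $O(\log\log n)$ times.

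We do not reach polynomial size, and we do not know whether the second bound holds in all spaces of nontrivial type. Our approximations are filtered cell complexes. We bound their size and make no claim about running time.

\paragraph{Related work}
Sparse filtrations go back to Sheehy~\cite{sheehy-linear}. Cavanna et al.~\cite{cjs} treat general norms, with bounds exponential in the doubling dimension. Choudhary et al.~\cite{ckr-poly} obtain polynomial size with a polylogarithmic approximation factor. For the Euclidean norm, random projection~\cite{sheehy-jl} combined with the permutahedral scheme announced in~\cite{ckr-digit} gives size $n^{O(\log\log n)}$ for fixed $\eps$. That route needs almost isometric dimension reduction, and we know of no published dimension-free subexponential bound for factor $1+\eps$ in general uniformly convex spaces or in Schatten norms with $p\ne2$. McCabe~\cite{mccabe} proved an exponential lower bound for Rips filtrations of arbitrary metrics. We use the same complex, which also appears in~\cite{adamaszek}.

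Several of our ingredients are known. The existence of radius-coresets under nontrivial type is essentially Ivanov's no-dimensional Helly theorem~\cite{ivanov}, which extends~\cite{abmt} and which he shows to characterize nontrivial type. Lemma~\ref{lem:centers} is a form of the convexified packing argument of Artstein et al.~\cite{amst}. The exponential shifts in Lemma~\ref{lem:nerve} are due to Miller et al.~\cite{mpx}. Lemma~\ref{lem:encoder} adapts the way Cohen et al.~\cite{cdpw} combine random projection with Lipschitz extension. Applying a Mazur map to bounded pieces, recursively, is an idea from nearest neighbor search and metric decomposition~\cite{bg,kps,nr}. In our setting the centers of the pieces must vary continuously, and the main point of Section~\ref{sec:near} is to achieve this at an additive cost per round.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and reduces the problem to a single scale. Section~\ref{sec:coreset} uses coresets to find a polynomial set of candidate centers. We construct approximations of quasi-polynomial size in Section~\ref{sec:quasi} and of almost polynomial size in Section~\ref{sec:near}. Section~\ref{sec:lower} contains the lower bounds and the dichotomy. Section~\ref{sec:conclusion} lists open questions.

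\section{Preliminaries}
\label{sec:prelim}

\paragraph{\Cech complexes}
Throughout, $X$ is a real Banach space with closed unit ball $\ball$ and dual $X^*$. We consider a set $P\subset X$ of $n\ge16$ points and write $L:=\log n$, with natural logarithms. For a finite nonempty set $\sigma\subset X$, put
$$\rad(\sigma):=\inf_{x\in X}\max_{p\in\sigma}\|x-p\|.$$
The \emph{\Cech complex} $\cech_\alpha$ consists of the nonempty sets $\sigma\subseteq P$ with $\rad(\sigma)\le\alpha$. For a simplicial complex $K$, we identify the points of its realization $|K|$ with the probability vectors $u$ on the vertices whose support $\supp u$ is a simplex.

We always assume $\eps\in(0,1)$. Constants hidden in $O(\cdot)$ may depend on $\eps$ and on the normed space $X$, but not on $P$.

\paragraph{Approximating filtrations}
Let $(\Approx_\alpha)_{\alpha>0}$ be an increasing family of subcomplexes of a finite CW complex. Its \emph{size} is the total number of cells. We call it a \emph{$c$-approximation} of the \Cech filtration if, in every degree and over every field, there are linear maps
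$$H(\cech_\alpha)\to H(\Approx_{c\alpha})\quad\text{and}\quad H(\Approx_\alpha)\to H(\cech_{c\alpha})$$
between the homology groups that commute with the maps induced by inclusion, and whose composites in either order are induced by inclusion. The two persistence diagrams then agree up to a factor $c$~\cite{ccggo}.

A \emph{compression} of the inclusion $\cech_\alpha\subseteq\cech_{\alpha'}$ is a simplicial complex $K$ with continuous maps $|\cech_\alpha|\to|K|\to|\cech_{\alpha'}|$ whose composite is homotopic to the inclusion. Its size is the number of simplices of $K$.

\begin{lemma}\label{lem:scales}
If $\cech_\alpha\subseteq\cech_{(1+\eps)\alpha}$ has a compression of size at most $N$ for every $\alpha>0$, then the \Cech filtration has a $(1+\eps)$-approximation of size $O(n^2(N+n)/\eps)$.
\end{lemma}
\begin{proof}
Put $\alpha_i:=(1+\eps)^i$ for integers $i$. Call $i$ \emph{quiet} if no distance between points of $P$ lies in $(\alpha_i,4\alpha_i]$. All but $O(n^2/\eps)$ integers are quiet. For quiet $i$, the relation $\|p-q\|\le\alpha_i$ is an equivalence relation on $P$. Each class has radius at most $\alpha_i$, and two points from different classes have radius more than $2\alpha_i$. Hence $\cech_{\alpha_i}=\cech_{\alpha_{i+1}}$ is a disjoint union of full simplices. Its discrete set of components is a compression, which we take as $K_i$. For the other $i$, let $K_i$ be a compression of $\cech_{\alpha_i}\subseteq\cech_{\alpha_{i+1}}$ of size at most $N$. We obtain a sequence
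\begin{equation}\label{eq:sequence}
\cdots\to|\cech_{\alpha_i}|\to|K_i|\to|\cech_{\alpha_{i+1}}|\to|K_{i+1}|\to\cdots
\end{equation}
in which every composite between two \Cech complexes is homotopic to the inclusion.

The map $|K_i|\to|K_{i+1}|$ is the identity if both indices are quiet. Replace each of the remaining $O(n^2/\eps)$ maps by a homotopic cellular map and glue their mapping cylinders end to end~\cite{hatcher}. For $\alpha_i\le\alpha<\alpha_{i+1}$, let $\Approx_\alpha$ be the part of this telescope that ends at $K_i$. It deformation retracts onto $|K_i|$, and the size is as claimed. The two families of maps are
$$H(K_i)\to H(\cech_{\alpha_{i+1}})\to H(\cech_{(1+\eps)\alpha})
\quad\text{and}\quad
H(\cech_\alpha)\to H(\cech_{\alpha_{i+1}})\to H(K_{i+1}).$$
The required identities follow from the stated property of~\eqref{eq:sequence}.
\end{proof}

Since we can rescale $P$, it suffices from now on to compress $\cech_1\subseteq\cech_{1+\eps}$.

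\paragraph{Type}
The space $X$ has \emph{nontrivial type} if there are $p\in(1,2]$ and $T<\infty$ such that
$$\mathbb{E}\,\Big\|\sum_i\pm x_i\Big\|^p\le T^p\sum_i\|x_i\|^p$$
for all finite sequences $x_i\in X$, where the signs are independent and uniform. Otherwise it has \emph{trivial type}. Nontrivial type is preserved by equivalent norms, subspaces, quotients and finite direct sums. We use the following classical results of Giesy and Pisier; see~\cite[Ch.~13]{djt}.

\begin{theorem}\label{thm:pisier}
$X$ has nontrivial type if and only if $X^*$ does. If $X$ has trivial type, then for every $m$ there are $v_1,\ldots,v_m\in\ball$ with $\|\sum t_iv_i\|\ge\frac12\sum|t_i|$ for all real $t_i$.
\end{theorem}

\begin{lemma}[Maurey~\cite{pisier}]\label{lem:maurey}
Let $X$ have nontrivial type and let $\gamma>0$. There is an integer $s=s_X(\gamma)$ with the following property. If a finite set $A$ lies in a ball of radius $r$, then every point of $\conv A$ is within distance $\gamma r$ of an average of $s$ points of $A$, with repetitions allowed.
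\end{lemma}

Indeed, by symmetrization, the average of $s$ independent samples from $A$ has expected distance at most $2Trs^{1/p-1}$ from its mean.

\paragraph{Nets and entropy}
A \emph{$t$-net} of $Y\subset X$ is a finite set $Q\subset X$ such that every point of $Y$ is within distance $t$ of $Q$. We do not require $Q\subseteq Y$, and we use the same term for seminorms. We write $\ent(Y,t)$ for the logarithm of the least number of sets of diameter at most $t$ that cover $Y$. The next facts follow from the definition and the usual volume bound.

\begin{observation}\label{obs:entropy}
If $\ent(Y,t)$ is finite, then $Y$ has a $t$-net of size $\exp\ent(Y,t)$. If $f$ is $\Lambda$-Lipschitz, then $\ent(f(Y),t)\le\ent(Y,t/\Lambda)$. Moreover, $\ent(Y+Y',t)\le\ent(Y,t/2)+\ent(Y',t/2)$. A ball of radius $r$ in an $m$-dimensional normed space has entropy at most $m\log(1+4r/t)$ at scale $t$.
\end{observation}

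\section{Radius-coresets and candidate centers}
\label{sec:coreset}

In Sections~\ref{sec:coreset}--\ref{sec:near}, we assume that $X$ has nontrivial type, and we put $\eta:=\eps/17$. We first use coresets to replace the norm by a polyhedral seminorm with polynomially many facets. For that seminorm, polynomially many vectors generate all the centers that we need.

\paragraph{Certificates}
The number $\rad(\sigma)$ is the norm of the tuple $(q)_{q\in\sigma}$ in the quotient of $\ell_\infty^\sigma(X)$ by the constant tuples. By the Hahn--Banach theorem, there are a probability vector $(\lambda_q)_{q\in\sigma}$ and functionals $f_q\in X^*$ of norm at most $1$ such that
\begin{equation}\label{eq:certificate}
\sum_{q\in\sigma}\lambda_qf_q=0\qquad\text{and}\qquad\sum_{q\in\sigma}\lambda_qf_q(q-x)=\rad(\sigma)\quad\text{for all }x\in X.
\end{equation}
We call these data a \emph{certificate} for $\sigma$. Sampling from a certificate gives a coreset; compare~\cite{ivanov}.

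\begin{lemma}\label{lem:coreset}
There is an integer $s$, depending only on $X$ and $\eta$, such that every finite nonempty $\sigma\subset X$ has a subset $\tau$ of at most $s$ points with $\rad(\sigma)\le(1+\eta)\rad(\tau)$.
\end{lemma}
\begin{proof}
We may assume $\rho:=\rad(\sigma)>0$. Fix a certificate and a point $o\in\sigma$, and put $\gamma:=\eta/10$. The vectors $\big(f_q,\,f_q(q-o)/(2\rho)\big)$ lie in the unit ball of $X^*\oplus_\infty\R$, which has nontrivial type. Their $\lambda$-average is $(0,\frac12)$. Lemma~\ref{lem:maurey} gives points $q_1,\ldots,q_s\in\sigma$ with
$$\Big\|\frac1s\sum_if_{q_i}\Big\|\le\gamma\qquad\text{and}\qquad\frac1s\sum_if_{q_i}(q_i-o)\ge(1-2\gamma)\rho.$$
Let $\tau$ be the set of these points. If $x$ satisfies $\max_i\|x-q_i\|<\rho$, then $\|x-o\|<3\rho$, and so
$$\max_i\|x-q_i\|\ge\frac1s\sum_if_{q_i}(q_i-x)\ge(1-5\gamma)\rho.$$
Hence $\rad(\tau)\ge(1-\eta/2)\rho\ge\rho/(1+\eta)$.
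\end{proof}

\paragraph{A polyhedral seminorm}
Fix a certificate for every nonempty subset of $P$ with at most $s$ points. Let $F$ consist of all functionals in these certificates and their negatives. Then $|F|=n^{O(1)}$. We define
$$\|x\|_F:=\max_{f\in F}f(x).$$
This seminorm satisfies $\|x\|_F\le\|x\|$. It can be far smaller than the norm, but it preserves the radii of all subsets of $P$ up to a factor $1+\eta$.

\begin{lemma}\label{lem:seminorm}
Let $\sigma\subseteq P$ be nonempty. If some $x\in X$ satisfies $\|x-p\|_F\le r$ for all $p\in\sigma$, then $\rad(\sigma)\le(1+\eta)r$.
\end{lemma}
\begin{proof}
Take $\tau\subseteq\sigma$ from Lemma~\ref{lem:coreset}. The functionals in its certificate belong to $F$, so~\eqref{eq:certificate} gives $\rad(\tau)\le r$.
\end{proof}

\begin{lemma}\label{lem:centers}
There is a set $C\subset\ball$ of size $n^{O(1)}$ such that for every $x\in\ball$ some $c\in\conv C$ satisfies $\|x-c\|_F\le\eta$.
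\end{lemma}
\begin{proof}
Put $\gamma:=\eta/3$, and let $G$ be the set of averages of $s_{X^*}(\gamma)$ elements of $F$. For each $g\in G$, choose $c_g\in\ball$ with $g(c_g)\ge\|g\|-\gamma$. Let $C$ be the set of these $n^{O(1)}$ vectors.

Fix $x\in\ball$. Every $h\in\conv F$ is within distance $\gamma$ of some $g\in G$, and then
$$h(x-c_g)\le\|h\|-g(c_g)+\gamma\le3\gamma.$$
The minimax theorem for finite matrix games yields
$$\min_{c\in\conv C}\|x-c\|_F=\max_{h\in\conv F}\ \min_{c\in C}\,h(x-c)\le\eta.\qedhere$$
\end{proof}

\section{Approximations of quasi-polynomial size}
\label{sec:quasi}

We map $|\cech_1|$ continuously onto a set $Y\subset X$ of approximate centers, and we show that $Y$ has small nets. Any small complex that approximates $Y$ geometrically then gives a compression. We obtain such a complex as the nerve of a random cover.

\paragraph{The space of centers}
For each $\sigma\in\cech_1$, choose a vertex $v_\sigma\in\sigma$ and a point $o_\sigma\in X$ within distance $1+\eta$ of all vertices of $\sigma$. Apply Lemma~\ref{lem:centers} to $(o_\sigma-v_\sigma)/2$ to get $c_\sigma\in\conv C$, and put $x_\sigma:=v_\sigma+2c_\sigma$. Then $\|x_\sigma-p\|_F\le1+3\eta$ for all $p\in\sigma$.

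For $u\in|\cech_1|$ and $0\le t\le\frac12$, define
$$\sigma(u,t):=\{p\in P: u_p>t\max_qu_q\},\qquad \core(u):=\sigma(u,\tfrac12),\qquad y(u):=2\int_0^{1/2}x_{\sigma(u,t)}\,dt.$$
The point $y(u)$ is a convex combination of the $x_\sigma$. The coefficient of $x_\sigma$ is twice the length of an interval whose endpoints depend continuously on $u$, so $y$ is continuous. Every $\sigma(u,t)$ contains the nonempty set $\core(u)$, and therefore
\begin{equation}\label{eq:core}
\|y(u)-p\|_F\le1+3\eta\qquad\text{for all }p\in\core(u).
\end{equation}
We put $Y:=y(|\cech_1|)$.

\begin{lemma}\label{lem:nets}
For every fixed $\gamma>0$, the set $Y$ has a $\gamma$-net of size $n^{O(1)}$ for the norm. For every $\delta\in(0,1)$, it has a $\delta$-net of size $\exp O(L^2/\delta^2)$ for the seminorm $\|\cdot\|_F$.
\end{lemma}
\begin{proof}
For $v\in P$, let $A_v:=\{p+2c: p\in P,\ \|p-v\|\le2,\ c\in C\}$. This set has $n^{O(1)}$ points and lies in the ball of radius $4$ around $v$. If $v\in\supp u$, then $y(u)\in\conv A_v$. The first claim follows from Lemma~\ref{lem:maurey}.

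For the second claim, write $x\in\conv A_v$ as the mean of a distribution on $A_v$, and let $\bar x$ be the average of $k$ independent samples. By Hoeffding's inequality, $\|x-\bar x\|_F>\delta$ has probability at most $2|F|\exp(-k\delta^2/32)$. This is less than $1$ for some $k=O(L/\delta^2)$. So the averages of $k$ points from the sets $A_v$ form a $\delta$-net.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $K$ be a finite simplicial complex, and let $\phi:Y\to|K|$ and $\psi:|K|\to X$ be continuous. Suppose that $\|\psi\phi(x)-x\|_F\le4\eta$ for all $x\in Y$, and that every point of $\psi(|K|)$ is within $\|\cdot\|_F$-distance $4\eta$ of $Y$. Then $K$ is a compression of $\cech_1\subseteq\cech_{1+\eps}$.
\end{lemma}
\begin{proof}
For $x\in\psi(|K|)$, let $\chi(x)$ be the probability vector on $P$ proportional to $(1+8\eta-\|x-p\|_F)_+$. By~\eqref{eq:core}, at least one of these numbers is positive. By Lemma~\ref{lem:seminorm}, the support of $\chi(x)$ has radius at most $(1+\eta)(1+8\eta)\le1+\eps$. So we have continuous maps
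$$\phi y:|\cech_1|\to|K|\qquad\text{and}\qquad\chi\psi:|K|\to|\cech_{1+\eps}|.$$

For $u\in|\cech_1|$, let $\tilde u$ be the probability vector proportional to $(u_p-\frac12\max_qu_q)_+$. It depends continuously on $u$, and its support is $\core(u)$. This set is contained in $\supp u$. It is also contained in the support of $\chi\psi\phi y(u)$, because~\eqref{eq:core} gives $\|\psi\phi y(u)-p\|_F\le1+7\eta$ for $p\in\core(u)$. Hence the straight segments from $u$ to $\tilde u$ and from $\tilde u$ to $\chi\psi\phi y(u)$ stay in $|\cech_{1+\eps}|$. They give the required homotopy.
\end{proof}

\paragraph{A cover with a small nerve}
In the next lemma, distances are measured in any fixed continuous seminorm on $X$, and $d$ denotes that distance.

\begin{lemma}\label{lem:nerve}
Let $W\subset X$ be nonempty, with an $a$-net $Q$ and a $\delta$-net $Z$. Put $b:=a+\delta(1+\log(4|Q|))$. There is a simplicial complex $K$ with vertices in $Q$, having at most $(4|Z|)^{17}$ simplices with at most $22\log(4|Z|)$ vertices each, and a continuous map $\phi:W\to|K|$ with the following properties. If $\psi:|K|\to X$ is the map $u\mapsto\sum_qu_qq$, then $d(\psi\phi(x),x)\le b$ for all $x\in W$, and $\psi$ maps each simplex into a ball of radius $b$ around a point of $W$.
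\end{lemma}
\begin{proof}
Let $\xi_q$, for $q\in Q$, be independent exponential random variables of mean $1$. Put
$$h_q(x):=d(x,q)/\delta-\xi_q,\qquad h(x):=\min_qh_q(x),\qquad S_z:=\{q: h_q(z)<h(z)+3\}.$$
We claim that $\Pr[|S_z|>k]\le(1-e^{-3})^k$ for every $z\in Z$ and every integer $k\ge1$. We may assume $|Q|>k$. Condition on the set $I$ of the $k$ indices with the smallest values $h_q(z)$, and on all values with indices outside $I$. Let $\gamma$ be the least of the latter. The variables $\xi_q$ with $q\in I$ are now independent exponentials conditioned on $h_q(z)<\gamma$. By memorylessness, each satisfies $h_q(z)\le\gamma-3$ with probability at least $e^{-3}$. If one of them does, then $S_z\subseteq I$. This proves the claim.

Take $k:=\lceil21\log(4|Z|)\rceil$. Since $e^3<21$, the probability that $|S_z|>k$ for some $z\in Z$ is at most $\frac14$. The probability that some $\xi_q$ exceeds $\log(4|Q|)$ is also at most $\frac14$. Fix an outcome in which neither event occurs.

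Let $\phi(x)$ be the probability vector on $Q$ proportional to $(h(x)+1-h_q(x))_+$. Let $K$ consist of the sets $\supp\phi(x)$ for $x\in W$ and their faces. If $d(x,z)\le\delta$, then $\supp\phi(x)\subseteq S_z$, because $h_q-h$ is $(2/\delta)$-Lipschitz. So every simplex has at most $k$ vertices, and there are at most $|Z|2^k\le(4|Z|)^{17}$ simplices. Finally, $h(x)\le a/\delta$ on $W$. Thus every $q\in\supp\phi(x)$ satisfies $d(x,q)\le a+\delta(1+\xi_q)\le b$. The claims about $\psi$ follow because balls are convex.
\end{proof}

\begin{theorem}\label{thm:quasi}
Let $X$ have nontrivial type. The \Cech filtration of any $n$ points of $X$ has a $(1+\eps)$-approximation of size $n^{O(\log^3n)}$.
\end{theorem}
\begin{proof}
We work with $\|\cdot\|_F$. By Lemma~\ref{lem:nets}, the set $Y$ has an $\eta$-net $Q$ of size $n^{O(1)}$. Put $\delta:=\eta/(1+\log(4|Q|))$, so that $1/\delta=O(L)$. By the same lemma, $Y$ has a $\delta$-net of size $\exp O(L^4)$. Lemma~\ref{lem:nerve} gives a complex of size $\exp O(L^4)$ with $b=2\eta$. Now apply Lemmas~\ref{lem:transfer} and~\ref{lem:scales}.
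\end{proof}

\section{Approximations of almost polynomial size}
\label{sec:near}

The expensive part of Theorem~\ref{thm:quasi} is the net at precision $1/L$. We now move $Y$ continuously, by at most $\eta$, onto a set whose entropy at that precision is only $O(L\log^3L)$. We start with a map that has a simple image and error $O(L)$. Then we halve the error repeatedly, and each round adds only $O(L)$ real parameters to the image.

Throughout this section, we assume that $\ball$ \emph{embeds uniformly} into a Hilbert space $\mathcal H$. That is, there is an injective map $M:\ball\to\mathcal H$ such that both $M$ and its inverse are uniformly continuous. Distances, nets and entropies in $X$ refer to the norm.

\paragraph{Soft nearest neighbors}
We need a partition of unity whose Lipschitz constant is logarithmic in the number of sites.

\begin{lemma}\label{lem:soft}
Let $S$ be a finite nonempty subset of a metric space, let $r>0$, and let $k\ge\max(1,\log|S|)$. To every point $x$ within distance $r$ of $S$ one can assign a probability vector $w(x)$ on $S$, supported within distance $2r$ of $x$, such that
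$$\|w(x)-w(x')\|_1\le6k\,d(x,x')/r.$$
\end{lemma}
\begin{proof}
Put $a_q(x):=(2r-d(x,q))_+$, $c(x):=a(x)/\|a(x)\|_k$ and $w_q(x):=c_q(x)^k$. We have $\|a(x)\|_k\ge r$ and $\|a(x)-a(x')\|_k\le|S|^{1/k}d(x,x')\le e\,d(x,x')$. Hence $\|c(x)-c(x')\|_k\le2e\,d(x,x')/r$. By H\"older's inequality, the coordinatewise $k$-th power is $k$-Lipschitz from the nonnegative part of the unit ball of $\ell_k$ to $\ell_1$.
\end{proof}

\paragraph{Encoding a bounded set}
We use two classical facts. First, any $N\ge2$ points of a Hilbert space admit a $1$-Lipschitz map to Euclidean $\R^m$, with $m=O(\log N)$, that shrinks no distance by more than a factor $2$~\cite{jl}. Second, by Kirszbraun's theorem, such a map extends to a $1$-Lipschitz map on the entire Hilbert space~\cite[Ch.~1]{bl}.

\begin{lemma}\label{lem:encoder}
There is a constant $\kappa\in(0,\frac1{20}]$, depending only on $M$, with the following property. Suppose that $U\subseteq\ball$ has a $\kappa$-net $S\subseteq\ball$, and let $k\ge\max(1,\log|S|)$. Then there is a continuous map $\beta:U\to X$ such that $\|\beta(u)-u\|\le\frac1{10}$ for all $u\in U$, and
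$$\ent(\beta(U),t)=O\big(k\log(2+k/t)\big)\qquad\text{for all }t>0.$$
\end{lemma}
\begin{proof}
Choose $\rho>0$ such that $\|Mu-Mu'\|\le6\rho$ implies $\|u-u'\|\le\frac1{20}$. Then choose $\kappa\le\frac1{20}$ such that $\|u-u'\|\le\kappa$ implies $\|Mu-Mu'\|\le\rho$.

Take a $1$-Lipschitz map $G:\mathcal H\to\R^m$, with $m=O(k)$, that shrinks distances in $M(S)$ by at most a factor $2$. Put $E:=G\circ M$. The union $D$ of the closed balls of radius $\rho$ around the points of $E(S)$ contains $E(U)$. Apply Lemma~\ref{lem:soft} to $E(S)$ with $r=\rho$, and index the weights by $S$. Define
$$\Delta(x):=\sum_{q\in S}w_q(x)\,q\quad\text{for }x\in D,\qquad\beta:=\Delta\circ E.$$

Fix $u\in U$ and $q_0\in S$ with $\|u-q_0\|\le\kappa$. If $w_q(Eu)>0$, then $\|Eq-Eq_0\|\le3\rho$, so $\|Mq-Mq_0\|\le6\rho$. It follows that $\|q-q_0\|\le\frac1{20}$ and $\|q-u\|\le\frac1{10}$. Averaging over $q$ gives $\|\beta(u)-u\|\le\frac1{10}$.

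Since $S\subseteq\ball$, the map $\Delta$ is $(6k/\rho)$-Lipschitz. Observation~\ref{obs:entropy} gives
$$\ent(\beta(U),t)\le\ent\big(D,\rho t/(6k)\big)\le\log|S|+m\log(1+24k/t).\qedhere$$
\end{proof}

\paragraph{Halving the error}
Using Lemma~\ref{lem:nets}, fix a $\kappa\eta$-net $Q$ of $Y$ with $|Q|=n^{O(1)}$. Given an approximation $g$ of the identity on $Y$, we would like to encode the residual $x-g(x)$. However, the set of residuals inherits the entropy of all earlier rounds, so the number of parameters could grow by a constant factor each time. To prevent this, we first replace $g(x)$ by an average of nearby points of $Q$. Maurey's lemma then gives the residuals a polynomial net, however complicated $g$ is.

\begin{lemma}\label{lem:halving}
There is a constant $A\ge1$, depending only on $X$ and $\eps$, with the following property. Let $R\ge\eta$, and let $g:Y\to X$ be continuous with $\|g(x)-x\|\le R$ on $Y$. Then there is a continuous $g':Y\to X$ with $\|g'(x)-x\|\le R/2$ on $Y$ and
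$$\ent(g'(Y),t)\le\ent\big(g(Y),t/(AL)\big)+AL\log(2+LR/t)\qquad\text{for all }t>0.$$
\end{lemma}
\begin{proof}
Every point of $g(Y)$ is within distance $2R$ of $Q$. Apply Lemma~\ref{lem:soft} to $Q$ with $r=2R$ and $k=O(L)$, and put $\pi(z):=\sum_qw_q(z)q$ for $z\in g(Y)$. This map is $O(L)$-Lipschitz. Indeed, if $\|z-z'\|\le R$, then both weight vectors are supported within distance $5R$ of $z$, and so
$$\|\pi(z)-\pi(z')\|\le5R\,\|w(z)-w(z')\|_1\le15k\|z-z'\|.$$
Otherwise $\|\pi(z)-\pi(z')\|\le\|z-z'\|+8R\le9\|z-z'\|$.

For $x\in Y$, the point $\pi g(x)$ is a convex combination of points of $Q$ within distance $5R$ of $x$. Hence the residual
$$u(x):=\frac{x-\pi g(x)}{5R}$$
lies in $\ball$. Put $U:=u(Y)$ and $s:=s_X(\kappa/4)$. By Lemma~\ref{lem:maurey}, the point $\pi g(x)$ is within distance $5R\kappa/4$ of an average of $s$ points of $Q$. Also, $x$ is within distance $\kappa\eta\le\kappa R$ of a point of $Q$. So the vectors
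$$\frac1{5R}\Big(q_0-\frac{q_1+\cdots+q_s}{s}\Big),\qquad q_0,\ldots,q_s\in Q,$$
form a $(\kappa/2)$-net of $U$. For each of them that is within distance $\kappa/2$ of a point of $U$, pick one such point. This gives a $\kappa$-net of $U$ inside $U$, of size at most $|Q|^{s+1}=n^{O(1)}$. The exponent does not depend on $g$ or $R$.

Take $\beta$ from Lemma~\ref{lem:encoder} and define
$$g'(x):=\pi g(x)+5R\,\beta(u(x)).$$
Then $\|g'(x)-x\|=5R\,\|\beta(u(x))-u(x)\|\le R/2$. Moreover, $g'(Y)\subseteq\pi(g(Y))+5R\,\beta(U)$. The entropy bound follows from Observation~\ref{obs:entropy} and Lemma~\ref{lem:encoder}.
\end{proof}

\begin{lemma}\label{lem:flatten}
There is a continuous $g:Y\to X$ with $\|g(x)-x\|\le\eta$ on $Y$ such that, for $0<t\le1$,
$$\ent(g(Y),t)=O\big(L\log^3L+L\log L\log(1/t)\big).$$
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:nerve} to $Y$ with $Z=Q$ and $a=\delta=\kappa\eta$. The map $g_0:=\psi\phi$ has error at most $R_0:=b=O(L)$. Its image lies in a union of $n^{O(1)}$ convex hulls, each of $O(L)$ points and of diameter at most $2R_0$. By Observation~\ref{obs:entropy},
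$$\ent(g_0(Y),t)=O\big(L\log(2+L/t)\big).$$

Apply Lemma~\ref{lem:halving} with $R=R_0,R_0/2,\ldots$ until the error bound is at most $\eta$. This takes $J=O(\log L)$ rounds and produces maps $g_1,\ldots,g_J$. In every round $R=O(L)$, so for $t\le1$ we have
$$\ent(g_{j+1}(Y),t)\le\ent\big(g_j(Y),t/(AL)\big)+O\big(L\log(2+L/t)\big).$$
Unrolling this recurrence gives
$$\ent(g_J(Y),t)=O\big((J+1)\,L\,\log(2+L(AL)^J/t)\big),$$
which is the claimed bound for $g:=g_J$.
\end{proof}

\begin{theorem}\label{thm:near}
Let $X$ have nontrivial type, and suppose that its unit ball embeds uniformly into a Hilbert space. The \Cech filtration of any $n$ points of $X$ has a $(1+\eps)$-approximation of size $n^{O((\log\log n)^3)}$.
\end{theorem}
\begin{proof}
Take $g$ from Lemma~\ref{lem:flatten} and put $W:=g(Y)$. The set $Q$ is a $2\eta$-net of $W$. For $\delta:=\eta/(1+\log(4|Q|))$, the set $W$ has a $\delta$-net of size $\exp O(L\log^3L)$. Lemma~\ref{lem:nerve} gives a complex $K$ of size $\exp O(L\log^3L)$ and maps $\phi,\psi$ with $b=3\eta$. Since $\|\cdot\|_F\le\|\cdot\|$, the maps $\phi g$ and $\psi$ satisfy the hypotheses of Lemma~\ref{lem:transfer}. Lemma~\ref{lem:scales} finishes the proof.
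\end{proof}

Both hypotheses survive a change to an equivalent norm, since the new unit ball lies in a multiple of the old one. The constants in the proof depend only on $\eps$, on the type exponents and constants of $X$ and $X^*$, and on the moduli of continuity of $M$ and $M^{-1}$. They are therefore uniform over all closed subspaces of $X$.

For $1<p<\infty$, the spaces $L_p$ and the Schatten classes $S_p$ have nontrivial type. The Mazur map $x\mapsto x|x|^{p/2-1}$ is a bijection from their unit balls onto those of $L_2$ and $S_2$, and it is H\"older continuous in both directions~\cite{bl,ricard}. We obtain:

\begin{corollary}
Fix $1<p<\infty$. Theorem~\ref{thm:near} holds for $L_p$, for $S_p$, and for every equivalent norm on them. In particular, the \Cech filtration of $n$ matrices of order $d$ under the Schatten $p$-norm has a $(1+\eps)$-approximation of size $n^{O((\log\log n)^3)}$, where the constant depends only on $p$ and $\eps$.
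\end{corollary}

\section{Spaces of trivial type}
\label{sec:lower}

A space of trivial type can be renormed to imitate any sequence of finite configurations in the maximum norm, including their centers.

\begin{lemma}\label{lem:universal}
Let $X$ have trivial type, and let $A_k$ be a finite subset of the unit ball of $\ell_\infty^{m_k}$ for $k=1,2,\ldots$. There are linear maps $T_k:X\to\ell_\infty^{m_k}$ of norm at most $6$, and vectors $v_k(a)\in\ball$ for $a\in A_k$, such that $T_kv_k(a)=a$ and $T_jv_k(a)=0$ for $j\ne k$.
\end{lemma}
\begin{proof}
We proceed by induction on $k$. Let $V$ be the finite-dimensional span of the vectors chosen so far. Choose finitely many functionals $g_i$ of norm $1$ with $\max_ig_i(v)\ge\|v\|/2$ on $V$. Let $Z$ be the common kernel of these functionals and of $T_1,\ldots,T_{k-1}$. Since $Z$ is closed and has finite codimension, it has trivial type. By Theorem~\ref{thm:pisier}, there are $v_k(a)\in Z\cap\ball$ with $\|\sum_at_av_k(a)\|\ge\frac12\sum_a|t_a|$.

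For $v\in V$ and $z\in Z$, we have $\|v\|\le2\|v+z\|$, and hence $\|z\|\le3\|v+z\|$. So the map
$$v+\sum_at_av_k(a)\ \longmapsto\ \sum_at_aa$$
is well defined and has norm at most $6$. Extend each of its coordinates to $X$ by the Hahn--Banach theorem to obtain $T_k$.
\end{proof}

\begin{lemma}\label{lem:exponential}
If $X$ has trivial type, then it has an equivalent norm with the following property. For every $k$, there are $3k$ points such that every $c$-approximation of their \Cech filtration with $1\le c<\sqrt2$ has size at least $2^k$.
\end{lemma}
\begin{proof}
Index the coordinates of $\ell_\infty^{3k}$ by pairs $(j,i)$ with $1\le j\le k$ and $1\le i\le3$. Let $a_{j,i}$ have entry $1$ at $(j,i)$, entry $-1$ at the other two coordinates with first index $j$, and entry $0$ elsewhere. For $\omega\in\{1,2,3\}^k$, put $a_\omega:=\sum_ja_{j,\omega_j}$, a vector with entries $\pm1$. Let $A_k$ consist of all these vectors, apply Lemma~\ref{lem:universal}, and use the equivalent norm
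$$\|x\|':=\max\Big(\tfrac14\|x\|,\ \sup_k\|T_kx\|_\infty\Big).$$

Consider the $3k$ points $p_{j,i}:=v_k(a_{j,i})$. Two of them with the same $j$ have distance at least $2$, so they span no edge below scale $1$. On the other hand, $\|a_{j,\omega_j}-a_\omega/2\|_\infty=\frac12$. Thus $v_k(a_\omega)/2$ is within distance $\frac12$ of each of $p_{1,\omega_1},\ldots,p_{k,\omega_k}$.

It follows that, for $\frac12\le\alpha<1$, the complex $\cech_\alpha$ is the join of $k$ three-point sets. Its reduced homology in degree $k-1$ has dimension $2^k$. As $c^2/2<1$, the composite
$$H_{k-1}(\cech_{1/2})\to H_{k-1}(\Approx_{c/2})\to H_{k-1}(\cech_{c^2/2})$$
is the identity. So $\Approx_{c/2}$ has at least $2^k$ cells.
\end{proof}

The proof only bounds the dimension of a homology group. It therefore applies equally to approximations by simplicial towers or by chain complexes.

\begin{lemma}\label{lem:nocoreset}
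If $X$ has trivial type, then it has an equivalent norm with the following property. For every $k$, there is a set of $2k$ points with radius at least $1-\frac1{2k}$, all of whose subsets of at most $k$ points have radius at most $\frac12+\frac1{2k}$.
\end{lemma}
\begin{proof}
Let $A_k\subset\ell_\infty^{2k}$ consist of the unit vectors $e_i$ and of all $\pm1$-vectors with coordinate sum zero. Apply Lemma~\ref{lem:universal}. Let $T_k'x$ be obtained from $T_kx$ by subtracting the mean of its coordinates from each coordinate. Use the equivalent norm $\max(\frac14\|x\|,\sup_k\|T_k'x\|_\infty)$, and put $p_i:=v_k(e_i)$.

For every $x\in X$, the coordinates of $T'_kx$ sum to zero. Hence the average over $i$ of the $i$-th coordinate of $T_k'(p_i-x)$ is $1-\frac1{2k}$. This gives the first bound. Given at most $k$ indices, choose a $\pm1$-vector $a\in A_k$ that equals $1$ on them. The point $v_k(a)/2$ is within distance $\frac12+\frac1{2k}$ of each corresponding $p_i$.
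\end{proof}

\begin{theorem}\label{thm:main}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ has nontrivial type.
\item[(b)] For every equivalent norm and every $\eps>0$, there is an $s$ such that each finite nonempty set $\sigma$ has a subset $\tau$ of at most $s$ points with $\rad(\sigma)\le(1+\eps)\rad(\tau)$.
\item[(c)] For every equivalent norm and every $\eps>0$, the \Cech filtration of any $n$ points has a $(1+\eps)$-approximation of size $n^{O(\log^3n)}$.
\item[(d)] For every equivalent norm, there is a $c\in[1,\sqrt2)$ such that the \Cech filtration of any $n$ points has a $c$-approximation of size $2^{o(n)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Nontrivial type is preserved by equivalent norms. So (a) implies (b) by Lemma~\ref{lem:coreset}, and it implies (c) by Theorem~\ref{thm:quasi}. Clearly (c) implies (d). If (a) fails, then (b) fails by Lemma~\ref{lem:nocoreset}, and (d) fails by Lemma~\ref{lem:exponential}.
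\end{proof}

\section{Conclusion and Outlook}
\label{sec:conclusion}

Up to equivalence of norms, dimension-free radius-coresets and subexponential $(1+\eps)$-approximations of \Cech filtrations exist in the same spaces, namely those of nontrivial type. In $L_p$ and the Schatten classes with $1<p<\infty$, the size is almost polynomial.

We do not know whether polynomial size is possible in every space of nontrivial type. The embedding into Hilbert space enters only through Lemma~\ref{lem:encoder}, so another proof of that lemma would extend Theorem~\ref{thm:near}. It would need a new idea, because Cheng and Wang~\cite{cw} have constructed a superreflexive space whose unit sphere has no such embedding. Our lower bounds also leave room for particular norms of trivial type; we cannot decide the case of the trace norm on matrices. Finally, it would be useful to compute the approximations in time comparable to their size.

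\end{document}
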